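# Twisted Kazhdan–Lusztig polynomials of universal Coxeter groups count symmetric arc diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg proved three positivity conjectures for the Lusztig–Vogan module of a universal Coxeter group. We give a short proof of all three from the definitions. The Kazhdan–Lusztig polynomials count certain noncrossing arc diagrams on a word, and the twisted polynomials count the diagrams fixed by a reflection. The structure constants have a similar description. Positivity and integrality follow because the objects that are not fixed come in pairs.

## 1. Introduction

### Definitions

Let $(W,S)$ be a universal Coxeter system, so the only relations are $s^2=1$. We identify $W$ with the set of *reduced* words in $S$, those with no two equal adjacent letters. In the Bruhat order, $y\le w$ means that $y$ is a subsequence of $w$.

Let $*$ be any automorphism of $W$ of order at most two that preserves $S$. Put $w^\dagger=(w^*)^{-1}$. The set of *twisted involutions* is $I=\{w: w^\dagger=w\}$.

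We work over $\mathbb Z[v^{\pm1}]$ and put $q=v^2$. Let $\mathcal H_q$ and $\mathcal H_{q^2}$ be the Hecke algebras with parameters $q$ and $q^2$, with standard bases $(t_w)$ and $(T_w)$. Put $\theta_s=t_s+1$ and $\Theta_s=T_s+1$, so that
$$\theta_s^2=(1+q)\theta_s,\qquad \Theta_s^2=(1+q^2)\Theta_s .$$
The bar operators of these algebras are the ring involutions that send $v$ to $v^{-1}$ and fix all $v^{-1}\theta_s$, respectively all $q^{-1}\Theta_s$.

The Lusztig–Vogan module $\mathcal M$ [LV1, L] is an $\mathcal H_{q^2}$-module with basis $(a_w)_{w\in I}$. For universal $W$ its definition reads as follows. Given $s\in S$, the set $I$ splits into *ordinary pairs* $\{y,y'\}$, where $y'$ is the reduced word $sys^*$, and, if $s=s^*$, one *exceptional pair* $\{1,s\}$. On these pairs,
$$
\begin{aligned}
\Theta_s a_y&=a_y+a_{y'}, & \Theta_s a_{y'}&=q^2(a_y+a_{y'}),\\
\Theta_s a_1&=(1+q)(a_1+a_s),\qquad & \Theta_s a_s&=(q^2-q)(a_1+a_s).
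\end{aligned}\tag{1}
$$
The module has an additive bar operator with $\overline{a_1}=a_1$ and $\overline{hm}=\bar h\,\bar m$.

By [KL] and [L], there are unique bar-invariant elements
$$c_w=v^{-\ell(w)}\sum_{y\in W}P_{y,w}\,t_y\quad(w\in W),\qquad A_w=v^{-\ell(w)}\sum_{y\in I}P^\sigma_{y,w}\,a_y\quad(w\in I)$$
such that $P_{y,w},P^\sigma_{y,w}\in\mathbb Z[q]$ equal $1$ if $y=w$, vanish unless $y\le w$, and have degree at most $\frac12(\ell(w)-\ell(y)-1)$ if $y<w$.

Put $C_x=q^{-\ell(x)}\sum_y P_{y,x}(q^2)T_y$. For $x\in W$ and $y\in I$, define structure constants by
$$c_xc_yc_{x^\dagger}=\sum_{z\in W}\tilde h_{x,y;z}\,c_z,\qquad C_xA_y=\sum_{z\in I}h^\sigma_{x,y;z}\,A_z .$$

### The theorem

Write $f\succeq g$ if $g\in\mathbb N[v^{\pm1}]$ and $f-g\in2\,\mathbb N[v^{\pm1}]$. In that case $f$, $g$ and $\frac12(f\pm g)$ all have nonnegative integer coefficients.

**Theorem 1** (Marberg [M]). *Let $(W,S)$ be universal and let $*$ be arbitrary. For all $x\in W$ and $y,z,w\in I$:*

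* **(A′)** $P_{y,w}\succeq P^\sigma_{y,w}$;
* **(B′)** $P_{y,w}-P_{z,w}\succeq P^\sigma_{y,w}-P^\sigma_{z,w}$ *if* $y\le z$;
* **(C′)** $\tilde h_{x,y;z}\succeq h^\sigma_{x,y;z}$.

This contains Conjectures A′, B′ and C′ of [M] for universal groups. It also contains the further results of [M] that the three right-hand sides have nonnegative coefficients.

### Previous work

Dyer [Dy] found formulas for $P_{y,w}$ and $c_xc_y$ in the universal case, and these give the untwisted positivity statements. Marberg's proof of Theorem 1 builds on Dyer's results and on two theorems of Lusztig [L], the formula for $C_sA_w$ and the congruence $P\equiv P^\sigma \pmod 2$. It obtains (A′) and (B′) from four propositions that compare twisted and untwisted recurrences. It obtains (C′) from a separate case analysis of two product formulas.

For all finitely generated Coxeter groups, Lusztig and Vogan [LV2] later realised $\mathcal M$ through traces of an involution on Soergel bimodules. From this they outlined a proof that $\frac12(P_{y,w}\pm P^\sigma_{y,w})\in\mathbb N[q]$. Plaza [P] proved untwisted monotonicity for all Coxeter groups. Both arguments rest on the Elias–Williamson proof of Soergel's conjecture [EW]. In general $P^\sigma_{y,w}$ can have negative coefficients. I know of no earlier proof of the whole of Theorem 1 other than Marberg's.

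### What is new

The new ingredient is a formula for $P_{y,w}$ that is visibly monotone in $y$ and visibly symmetric under reversal of words, and whose symmetric terms give $P^\sigma_{y,w}$ (Theorem 2). A similar statement for the structure constants follows from it. All three parts of Theorem 1 then reduce to one observation.

> **Pairing principle.** Let a finite set, weighted by powers of $v$, carry a weight-preserving involution. If $f$ is the total weight and $g$ is the weight of the fixed points, then $f\succeq g$.

The proof uses only the definitions recalled above. It needs none of the lemmas of [M], and none of the results of Dyer, Lusztig or Elias–Williamson listed under previous work.

Several ideas have precedents. The pairing principle is the set-theoretic form of the comparison of dimensions with traces in [LV1, LV2]. Obtaining $c_w$ by discarding terms from a product of generators follows Deodhar's programme [De]. The contraction $srs\to s$ appears in [Dy] and, as a cap, in the multicoloured Temperley–Lieb category of Elias and Libedinsky [EL]. Positive expansions in sums over lower Bruhat intervals are known as atomic decompositions, after Lascoux; see for example [MPR].

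## 2. Diagrams, and the proof of (A′) and (B′)

Let $w=s_1\cdots s_n$ be a reduced word. An *arc* of $w$ is a pair $(i,j)$ with $i<j$ and $s_i=s_j$. Its *letter* is $s_i$, and it *covers* the positions $p$ with $i<p<j$. Necessarily $j\ge i+2$. The arc is *short* if $j=i+2$ and *long* otherwise.

Two distinct arcs *conflict* if they can be named $(i,j)$ and $(k,l)$ so that $i\le k<j\le l$. This means that they cross, share a left end, or share a right end. Two arcs that do not conflict are strictly nested or lie side by side, possibly with one ending where the other starts.

A *diagram* of $w$ is a set $D$ of pairwise nonconflicting arcs that satisfies the following rule.

> **(R)** If a position $p$ is covered by an arc of $D$, then $s_p$ differs from the letter of the innermost such arc.

A diagram is *long* if all its arcs are long, and *short* if all its arcs are short. The empty diagram is both. Every set of pairwise nonconflicting short arcs satisfies (R), because $w$ is reduced.

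The *contraction* $w/D$ is obtained by shrinking $s_i\cdots s_j$ to the single letter $s_i$ for each outermost arc $(i,j)$. Equivalently, delete every position $p$ with $i<p\le j$ for some $(i,j)\in D$. The word $w/D$ is reduced, is a subsequence of $w$, and has the same first and last letters as $w$. The uncovered positions of $w$ spell $w/D$ with some letters repeated consecutively.

The reflection $p\mapsto n+1-p$ takes a diagram $D$ of $w$ to a diagram $D^\dagger$ of $w^\dagger$, and $w^\dagger/D^\dagger=(w/D)^\dagger$. For $w\in I$, a set of arcs is *symmetric* if the reflection preserves it.

**Theorem 2.** *Let $D$ range over the long diagrams of $w$. Then*
$$P_{y,w}=\sum_{D:\ y\le w/D}q^{|D|}\quad(y,w\in W),\qquad P^\sigma_{y,w}=\sum_{D=D^\dagger:\ y\le w/D}q^{|D|}\quad(y,w\in I).$$

**Example.** Let $*$ be trivial and let $w=\alpha\beta\gamma\alpha\gamma\beta\alpha$, with $\alpha,\beta,\gamma\in S$ distinct. The symmetric long diagrams are
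$$\varnothing,\qquad \{(2,6)\},\qquad \{(1,4),(4,7)\},\qquad \{(1,7),(2,6)\}.$$
The other long diagrams are the mirror images $\{(1,4)\}$ and $\{(4,7)\}$. The set $\{(1,7)\}$ violates (R) at position 4. So $P_{1,w}=1+3q+2q^2$ and $P^\sigma_{1,w}=1+q+2q^2$.

**Proof of (A′) and (B′) from Theorem 2.** The map $\dagger$ preserves the Bruhat order and fixes $y$, $z$ and $w$. For (A′), apply the pairing principle to the long diagrams with $y\le w/D$. For (B′), note that $z\le w/D$ implies $y\le w/D$, and apply the principle to the long diagrams with $y\le w/D$ and $z\not\le w/D$. ∎

We prove Theorem 2 in §§3–4 and (C′) in §5.

## 3. Products of generators count all diagrams

Put
$$N_x=\sum_{y\in W,\ y\le x}t_y\quad(x\in W),\qquad N^\sigma_x=\sum_{y\in I,\ y\le x}a_y\quad(x\in I).$$
A *central factor* of $x\in I$ is a word $u$ such that $x$ is the concatenation $gug^\dagger$ for some word $g$.

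**Lemma 3.** *Let $s\in S$.*

(a) *If the word $sx$ is reduced, then $\theta_sN_x=N_{sx}+qN_u$, where $u$ is the longest suffix of $x$ that begins with $s$. The last term is omitted if $s$ does not occur in $x$.*

(b) *Suppose that $x\in I$ and the word $sxs^*$ is reduced. Let $u$ be the longest central factor of $x$ that begins with $s$, if there is one. Then*
$$\Theta_sN^\sigma_x=N^\sigma_{sxs^*}+\begin{cases}q^2N^\sigma_u&\text{if $u$ exists},\\ qN^\sigma_s&\text{if $s=s^*$ and $s$ does not occur in $x$},\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Write $[\,\cdot\,]$ for the indicator of a statement. Inequalities involving $u$ count as false when $u$ does not exist.

(a) Suppose $y$ does not begin with $s$. Then $\theta_st_y=t_y+t_{sy}$ and $\theta_st_{sy}=q(t_y+t_{sy})$. So $t_y$ and $t_{sy}$ both have coefficient $[y\le x]+q[sy\le x]$ on the left. They have the same coefficient on the right, because
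$$y\le x\iff y\le sx\iff sy\le sx,\qquad sy\le x\iff sy\le u\iff y\le u .$$

(b) The first $s$ and the last $s^*$ of $x$ occupy mirror positions. So $u$ exists exactly when $s$ occurs and the first $s$ is not to the right of the last $s^*$. In that case $u$ runs from the one to the other.

For an ordinary pair $\{y,y'\}$, both $a_y$ and $a_{y'}$ have coefficient $[y\le x]+q^2[y'\le x]$ on the left, by (1). Since $y$ neither begins with $s$ nor ends with $s^*$,
$$y\le x\iff y\le sxs^*\iff y'\le sxs^*,\qquad y'\le x\iff y'\le u\iff y\le u .$$
(If $u$ is the single letter $s$, then $s=s^*$, so $y\notin\{1,s\}$ and the last three statements are all false.) The term $qN^\sigma_s$ involves no ordinary pair. So the two sides agree on ordinary pairs.

For the exceptional pair, $a_1$ and $a_s$ both have coefficient $1+q+(q^2-q)[s\le x]$ on the left. If $s$ occurs in $x$, this is $1+q^2$, and $u$ exists because $s=s^*$. Otherwise it is $1+q$. Both values agree with the right side. ∎

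For a reduced word $w=s_1\cdots s_n$, put $\theta_w=\theta_{s_1}\cdots\theta_{s_n}$ and $\Theta_w=\Theta_{s_1}\cdots\Theta_{s_n}$. For $w\in I$, define $\theta^\sigma_w\in\mathcal M$ by
$$\theta^\sigma_1=a_1,\qquad \theta^\sigma_s=a_1+a_s\ \ (s=s^*),\qquad \theta^\sigma_{sws^*}=\Theta_s\theta^\sigma_w\ \ (sws^*\text{ reduced}).$$

**Proposition 4.** *With $D$ ranging over all diagrams of $w$,*
$$\theta_w=\sum_Dq^{|D|}N_{w/D}\quad(w\in W),\qquad \theta^\sigma_w=\sum_{D=D^\dagger}q^{|D|}N^\sigma_{w/D}\quad(w\in I).$$

*Proof.* Both formulas are clear for length at most one. We use induction on length.

Let $sw$ be reduced, and number its new position $0$. A diagram of $sw$ consists of a diagram $D$ of $w$ and at most one arc $(0,j)$. Fix $D$ and put $x=w/D$. Then $sx$ is reduced, and it is the contraction when no arc is added.

An arc $(0,j)$ conflicts with no arc of $D$ exactly when $j$ is uncovered and is not a right end in $D$. Rule (R) then says that no earlier uncovered position of $w$ has letter $s$. So the only candidate for $j$ is the first uncovered position of $w$ with letter $s$. This position is not a right end, since the matching left end would also be uncovered.

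Hence one arc can be added if $s$ occurs in $x$, and none otherwise. The resulting contraction is the word $u$ of Lemma 3(a). The extensions of $D$ therefore contribute $q^{|D|}\theta_sN_x$ in total. Summing over $D$ gives $\theta_s\theta_w=\theta_{sw}$.

Now let $w\in I$ have length $n$, let $sws^*$ be reduced, and number the new positions $0$ and $n+1$. A symmetric diagram of $sws^*$ extends a symmetric diagram $D$ of $w$. Put $x=w/D$, so that $sxs^*$ is reduced. There are three kinds of extension.

* *No new arc.* The contraction is $sxs^*$.
* *Two arcs $(0,j)$ and $(n+1-j,n+1)$, with $1\le j\le n$.* As above, $j$ must be the first uncovered position of $w$ with letter $s$. By symmetry, $n+1-j$ is the last with letter $s^*$. The two arcs do not conflict exactly when $j\le n+1-j$, that is, when the word $u$ of Lemma 3(b) exists. The contraction is $u$.
* *The single arc $(0,n+1)$.* This is allowed exactly when $s=s^*$ and, by (R), $s$ does not occur in $x$. The contraction is $s$.

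By Lemma 3(b), these extensions contribute $q^{|D|}\Theta_sN^\sigma_x$ in total. Summing over $D$ gives $\Theta_s\theta^\sigma_w=\theta^\sigma_{sws^*}$. ∎

## 4. Removing the short arcs

Let $M$ be a short diagram of $w$. Call an arc of $w$ *$M$-free* if it is not in $M$ and conflicts with no arc of $M$.

**Lemma 5.** *Contraction gives a bijection from the $M$-free arcs of $w$ to the arcs of $w/M$, taking short arcs to short arcs. It induces a bijection $D\mapsto D/M$ from the diagrams of $w$ containing $M$ to the diagrams of $w/M$, with*
$$|D|=|M|+|D/M|,\qquad w/D=(w/M)/(D/M).$$
*Both bijections commute with reflection.*

*Proof.* The arcs of $M$ form maximal chains $(i,i+2),(i+2,i+4),\dots,(j-2,j)$. Contraction shrinks each such interval $[i,j]$ to one position.

An arc equals or conflicts with $(p,p+2)$ exactly when it starts at $p$ or $p+1$, or ends at $p+1$ or $p+2$. So the $M$-free arcs are those that start in such an interval only at $j$, and end in one only at $i$. Hence they correspond bijectively to the arcs of $w/M$. The bijection preserves letters and conflicts, and it does not increase lengths. An $M$-free arc covers a position exactly when its image covers the image of that position.

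Let $D\supseteq M$ be a set of pairwise nonconflicting arcs, and let $D/M$ be the image of $D\setminus M$. Rule (R) holds automatically at the midpoints of the arcs of $M$. Every other position has the same letter as its image and is covered by no arc of $M$. These other positions map onto the positions of $w/M$. So $D$ satisfies (R) exactly when $D/M$ does. The remaining assertions are immediate from the construction. ∎

For any set $E$ of short arcs of $w$, conflicting or not, define sums over the diagrams of $w$ that avoid $E$:
$$F(w,E)=\sum_{D\cap E=\varnothing}q^{|D|}N_{w/D},\qquad F^\sigma(w,E)=\sum_{D=D^\dagger,\ D\cap E=\varnothing}q^{|D|}N^\sigma_{w/D}.$$
The second sum is defined only when $w\in I$ and $E$ is symmetric.

By Proposition 4 and Lemma 5,
$$q^{|M|}\theta_{w/M}=\sum_{D\supseteq M}q^{|D|}N_{w/D}.$$
For symmetric $M$, the same holds with $\theta^\sigma$, $N^\sigma$ and symmetric $D$. Now apply inclusion–exclusion, to the arcs of $E$ in the first case and to the reflection orbits in $E$ in the second. This gives
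$$F(w,E)=\sum_{M\subseteq E}(-q)^{|M|}\theta_{w/M},\qquad F^\sigma(w,E)=\sum_{M=M^\dagger\subseteq E}(-1)^{o(M)}q^{|M|}\theta^\sigma_{w/M},\tag{2}$$
where $M$ ranges over short diagrams and $o(M)$ is the number of reflection orbits in $M$.

**Proof of Theorem 2.** Let $\operatorname{Sh}(w)$ be the set of all short arcs of $w$. Put $\hat c_w=v^{\ell(w)}c_w$ and $\hat A_w=v^{\ell(w)}A_w$. The theorem says that
$$\hat c_w=F(w,\operatorname{Sh}(w)),\qquad \hat A_w=F^\sigma(w,\operatorname{Sh}(w)).\tag{3}$$
We check the properties that characterise $c_w$ and $A_w$.

*Bar invariance.* Each $v^{-\ell(x)}\theta_x$ is a product of bar-invariant factors. Each $v^{-\ell(x)}\theta^\sigma_x$ is a product of factors $q^{-1}\Theta_r$ with $r\in S$, applied to $a_1$ or to some $v^{-1}(a_1+a_s)$. The last element is bar-invariant because
$$(v+v^{-1})\cdot v^{-1}(a_1+a_s)=q^{-1}\Theta_sa_1 .$$
Since $\ell(w/M)=\ell(w)-2|M|$, every term in (2) becomes bar-invariant when multiplied by $v^{-\ell(w)}$.

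*Support and degree.* The empty diagram contributes $1$ for each $y\le w$. As $w/D\le w$, it remains to show that every nonempty long diagram satisfies
$$\ell(w)-\ell(w/D)\ge 2|D|+1 .$$
For each $(i,j)\in D$, mark the positions $i+1$ and $j$. Both are deleted in $w/D$. The $2|D|$ marks are distinct, because two arcs share neither a left end nor a right end, and an arc ending at $i+1$ would cross $(i,j)$.

Now let $(i,j)$ be a shortest arc of $D$. No arc of $D$ has an end strictly between $i$ and $j$, and $j\ge i+3$. So position $i+2$ is deleted and is not marked. This proves the inequality, and hence (3). ∎

## 5. Structure constants

**Lemma 6.** *Let $w\in I$ and let $E$ be a symmetric set of short arcs of $w$. Write $F(w,E)=\sum_{z\in W}f_z\hat c_z$ and $F^\sigma(w,E)=\sum_{z\in I}f^\sigma_z\hat A_z$. Then $f_z\succeq f^\sigma_z$ for every $z\in I$.*

*Proof.* For the moment let $w\in W$ and $E\subseteq\operatorname{Sh}(w)$ be arbitrary. For a short diagram $M$ of $w$, let $E_M\subseteq\operatorname{Sh}(w/M)$ be the set of images of the $M$-free short arcs. By Lemma 5, the diagrams of $w$ whose set of short arcs is exactly $M$ correspond to the diagrams of $w/M$ that avoid $E_M$. Sorting diagrams by their sets of short arcs and using (3), we get
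$$F(w,E)=\hat c_w+\sum_{M\neq\varnothing,\ M\cap E=\varnothing}q^{|M|}\,F(w/M,E_M).\tag{4}$$
When $w\in I$ and $E$ is symmetric, the same argument gives (4) with $F^\sigma$, $\hat A_w$ and symmetric $M$.

Iterate (4); this terminates because the words get shorter. We find that $f_z$ is the sum of $q^{|M_1|+\dots+|M_k|}$ over all sequences $(M_1,\dots,M_k)$, $k\ge0$, such that:

* $M_i$ is a nonempty short diagram of $w_{i-1}$, where $w_0=w$ and $w_i=w_{i-1}/M_i$;
* $M_1$ avoids $E$, and $M_{i+1}$ avoids $E_{M_i}$;
* $w_k=z$.

Likewise, $f^\sigma_z$ is the sum over those sequences in which every $M_i$ is symmetric.

Under the hypotheses of the lemma, $\dagger$ fixes $w$, $E$ and $z$. Also $(E_M)^\dagger=E_{M^\dagger}$. So reflecting every $M_i$ is a weight-preserving involution of the set of sequences, and its fixed points are those counted by $f_z^\sigma$. The pairing principle finishes the proof. ∎

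**Proof of (C′).** Concatenate the words $x$, $y$, $x^\dagger$, and let $m$ be the number of pairs of equal adjacent letters. There are three possibilities:

* $m=2$, when $x$ ends with the first letter $s$ of $y$;
* $m=1$, when $y=1$ and $x$ ends with a letter $s=s^*$;
* $m=0$ otherwise.

Merge equal adjacent letters by the rule $ss\to s$ to obtain a reduced word $w\in I$. The three words occupy intervals of $w$, any two of which share at most an end position. Let $E$ be the set of short arcs of $w$ that lie within one of these intervals. It is symmetric.

Arcs from different intervals do not conflict. So a short diagram $M\subseteq E$ is the same as a triple $(M_1,M_2,M_3)$ of short diagrams of $x$, $y$ and $x^\dagger$. Contraction preserves first and last letters, so $w/M$ arises from $x/M_1$, $y/M_2$, $x^\dagger/M_3$ by the same $m$ merges. Therefore
$$\theta_{x/M_1}\,\theta_{y/M_2}\,\theta_{x^\dagger/M_3}=(1+q)^m\,\theta_{w/M}.\tag{5}$$

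The diagram $M$ is symmetric exactly when $M_3=M_1^\dagger$ and $M_2=M_2^\dagger$. In that case $|M|=2|M_1|+|M_2|$ and $o(M)=|M_1|+o(M_2)$, and
$$\Theta_{x/M_1}\,\theta^\sigma_{y/M_2}=\kappa_m\,\theta^\sigma_{w/M},\qquad\text{where }\kappa_0=1,\quad \kappa_1=1+q,\quad \kappa_2=1+q^2 .\tag{6}$$
For $m=0$ this is the definition of $\theta^\sigma$. For $m=1$ it follows from $\Theta_sa_1=(1+q)\theta^\sigma_s$. For $m=2$ it follows from $\Theta_s\theta^\sigma_u=(1+q^2)\theta^\sigma_u$ for $u\in I$ beginning with $s$. This last identity comes from (1) if $u=s$, and from $\Theta_s^2=(1+q^2)\Theta_s$ otherwise.

Expand $\hat c_x$, $\hat c_y$, $\hat c_{x^\dagger}$ and $\hat A_y$ by (3) and (2). The ring homomorphism $\mathcal H_q\to\mathcal H_{q^2}$ with $v\mapsto q$ and $t_u\mapsto T_u$ turns the expansion of $\hat c_x$ into
$$q^{\ell(x)}C_x=\sum_{M_1}(-q^2)^{|M_1|}\,\Theta_{x/M_1}.$$
Multiply out using (5) and (6), and apply (2) to $(w,E)$. With $d=2\ell(x)+\ell(y)$, the result is
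$$v^{d}\,c_xc_yc_{x^\dagger}=(1+q)^mF(w,E),\qquad v^{d}\,C_xA_y=\kappa_mF^\sigma(w,E).$$
In the notation of Lemma 6, this says that
$$\tilde h_{x,y;z}=v^{\ell(z)-d}(1+q)^mf_z,\qquad h^\sigma_{x,y;z}=v^{\ell(z)-d}\kappa_mf^\sigma_z .$$

We have $f_z\succeq f^\sigma_z$ by Lemma 6, and $(1+q)^m\succeq\kappa_m$ for $m=0,1,2$. The relation $\succeq$ is preserved by products, since $ff'-gg'=(f-g)f'+g(f'-g')$. Hence $\tilde h_{x,y;z}\succeq h^\sigma_{x,y;z}$. This completes the proof of Theorem 1. ∎
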